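# Photon plus Charm Production in Polarized Proton Collisions at Next-to-Next-to-Leading Order in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The longitudinal spin dependence of $p+p\to\gamma+c+X$, known so far through $O(\alpha\alpha_s^2)$, is carried to $O(\alpha\alpha_s^3)$. All partonic channels are included, with fixed-cone photon isolation and the first QCD correction to photon fragmentation. The cross section is written as analytic two-body terms, built from published amplitudes and kernels, plus a remainder that requires only next-to-leading order integration. For nearly back-to-back pairs, the asymmetry $A_{LL}$ of direct photons is obtained in closed form. In that region the subprocess $gg\to\gamma c\bar c$, which obscures the polarized charm density in inclusive distributions, reduces to a calculable shift of that density. The results are analytic, and no numerical predictions are presented.

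## I. INTRODUCTION

A hard photon recoiling against charm is produced mainly through $cg\to\gamma c$. With both protons longitudinally polarized, the rate probes the product of the helicity densities $\Delta c$ and $\Delta g$. Berger and Gordon [1] calculated it at next-to-leading order (NLO), using the matrix elements of Ref. [2] and treating photon fragmentation at lowest order. They found that $gg\to\gamma c\bar c$ can reverse the sign of the asymmetry, and that $\Delta c$ cannot be isolated when $\Delta g$ is small. This competing channel opens at NLO, so it is known only at its lowest order. To our knowledge, Ref. [1] remains the most accurate treatment of the polarized reaction.

Related processes have reached next-to-next-to-leading order (NNLO). Spin-averaged isolated photon production is known with fragmentation included [3]. The transverse-momentum subtraction of Catani and Grazzini [4] has been extended to colored final states by using the momentum normal to the scattering plane. Factorization in that variable was developed in Refs. [5,6], and Ref. [6] identified the role of linearly polarized gluons. Its use for phase-space slicing was proposed in Ref. [7]. The works closest to ours apply it to identified hadrons in unpolarized [8] and polarized [9] deep-inelastic scattering, and to unpolarized $W$ or $Z$ plus hadron production [10].

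We take the slicing method from these papers, and the two-loop amplitudes and matching kernels from Refs. [11–13]. Three things are added here:

1. the NNLO cross section for this reaction with two polarized beams, including its spin correlations;
2. the singular terms caused by a real photon with fixed-cone isolation, which involve four colored legs and transverse-momentum-dependent (TMD) fragmentation into the photon;
3. a closed NNLO expression for the asymmetry of back-to-back pairs.

The cross section is stated and derived in Sec. II. The combinations of parton densities that it measures are given in Sec. III, and the asymmetry in Sec. IV. Section V contains a summary and the limitations. Kernels, constants and a comparison with Ref. [1] are collected in the Appendix.

## II. CONTRIBUTIONS THROUGH NEXT-TO-NEXT-TO-LEADING ORDER

Let $\Delta\sigma=\frac12[\sigma(+,+)-\sigma(+,-)]$ and $A_{LL}=\Delta\sigma/\sigma$. We use $n_f$ massless flavors including charm, the $\overline{\rm MS}$ scheme, and a common scale $\mu$. We write $a=\alpha_s(\mu)/4\pi$ and $a_e=\alpha/4\pi$.

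The observed charm particle has fragmentation functions $D_k(z)$. It may be a hadron, or the quark itself with perturbative fragmentation functions [14]. The photon fragmentation functions $D^\gamma_l$ are counted as $O(\alpha)$.

The measurement is a bounded, piecewise smooth weight $\mathcal O(p_T^\gamma,y^\gamma,p_T^c,y^c)$ that vanishes at small transverse momenta and at large rapidities. The hadronic transverse energy in a fixed cone around the photon must be below $E_0$, and the charm particle must lie outside that cone.

For a two-body process with incoming momenta $p_1,p_2$, let $p_3$ be the photon or its parent. Define

$$t=(p_1-p_3)^2,\qquad v=1+t/s,\qquad P_T^2=sv(1-v),\qquad d\Gamma=dx_1\,dx_2\,dv\,dz .$$

We divide phase space at $\delta\phi=\delta$, where $\delta\phi=|\pi-\phi|$ and $\phi$ is the azimuth between photon and charm. Through $O(\alpha\alpha_s^3)$, our result is

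$$\Delta\sigma=\lim_{\delta\to0}\big[\Delta\sigma_{\rm dir}(\delta)+\Delta\sigma_{\rm frag}(\delta)+\Delta\sigma_{\rm res}(\delta)\big].\tag{2.1}$$

The resolved term $\Delta\sigma_{\rm res}$ is the NLO cross section for $\delta\phi>\delta$. The direct term is

$$\Delta\sigma_{\rm dir}=\sum_{ijk}\int d\Gamma\,\mathcal O\sum_{m+n\le2}a^{m+n}\,\Delta H^{(m)}_{ij\to\gamma k}\,\big\langle U_n\Phi\big\rangle_{ijk}+\Delta\sigma_{\rm lin},\tag{2.2}$$

where $\Phi_{ijk}=\Delta f_i(x_1)\Delta f_j(x_2)D_k(z)$.

The hard function $\Delta H=\sum_m a^m\Delta H^{(m)}$ is $d\Delta\hat\sigma/dv$ computed from helicity amplitudes with their infrared poles minimally subtracted. The channels are $qg\to\gamma q$, $\bar qg\to\gamma\bar q$ and $q\bar q\to\gamma g$, for all flavors and both beam assignments. The loop-induced channel $gg\to\gamma g$ has only $m=2$. The linear-polarization term $\Delta\sigma_{\rm lin}$ is given in Eq. (A9).

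The operators in Eq. (2.2) are $U_0=1$ and

$$U_1=-CL^2-RL+M_1,\tag{2.3}$$

$$\begin{aligned}U_2={}&\tfrac12C^2L^4+C\big(R-\tfrac23\beta_0\big)L^3+\big[\tfrac12R(R-\beta_0)-C(K+M_1)\big]L^2\\&+\big[M_1(\beta_0-R)-P_1-2KX-\bar\gamma_1-Cd\big]L+M_2-dX .\end{aligned}\tag{2.4}$$

With $r,s$ running over the colored legs of the hard process, and $\mathbf T_r$ their color charges,

$$C=\sum_rC_r,\qquad X=-2\sum_{r<s}\mathbf T_r\!\cdot\!\mathbf T_s\ln\frac{|s_{rs}|}{\mu^2},\qquad R=2X+\bar\gamma_0+P_0 .\tag{2.5}$$

For three legs $X$ is a number and $C=2C_F+C_A$. The constants $\beta_0,K,d,\bar\gamma_0,\bar\gamma_1$ are listed in the Appendix.

The operators $P_n$ and $M_n$ are convolutions and flavor matrices that act on $\Phi$ only. The first are defined by the evolution equation $\mu^2d\Phi/d\mu^2=(aP_0+a^2P_1+\dots)\Phi$. The second are defined by

$$1+aM_1+a^2M_2+\dots=\prod_{r=1}^3\big(1+aM_r^{(1)}+a^2M_r^{(2)}+\dots\big),$$

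where the factors on the right are the TMD matching kernels of Eq. (2.12) below.

The bracket replaces powers of $L$ by polynomials in $\Lambda=\ln[\mu^2/(4P_T^2\delta^2)]$:

$$\begin{gathered}\langle L\rangle=\Lambda,\qquad\langle L^2\rangle=\Lambda^2+\frac{\pi^2}3,\qquad\langle L^3\rangle=\Lambda^3+\pi^2\Lambda-16\zeta_3,\\ \langle L^4\rangle=\Lambda^4+2\pi^2\Lambda^2-64\zeta_3\Lambda+\frac{19\pi^4}{15}.\end{gathered}\tag{2.6}$$

In the fragmentation term, the photon carries a fraction $z'$ of the momentum of parton $l$ in $ij\to lk$:

$$\begin{aligned}\Delta\sigma_{\rm frag}=\sum_{ijkl}\int d\Gamma\,dz'\,\mathcal O\,\theta\big(E_0-(1-z')P_T\big)\Big\langle&{\rm Tr}\big[\Delta\mathbf H^{(0)}\big]\,\Phi\,\big(G_l^{(0)}+aG_l^{(1)}\big)\\&+a\,{\rm Tr}\big[\Delta\mathbf H^{(1)}+\Delta\mathbf H^{(0)}U_1\big]\,\Phi\,G_l^{(0)}\Big\rangle .\end{aligned}\tag{2.7}$$

Here $\Delta\mathbf H$ is the four-parton hard matrix in color space, with trace $d\Delta\hat\sigma/dv$ and no factor for identical particles. In $U_1$, the quantities $C$, $X$ and $\bar\gamma_0$ now include all four legs. The functions $G_l^{(n)}(z',L)$ are given in Eq. (2.18).

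The rest of this section derives these formulas.

### A. Resolved contributions

The photon and the charm particle both have large transverse momentum and are separated in angle. If the final state reduces to two hard directions, they must therefore be back to back. For $\delta\phi>\delta$ there are at least three hard directions, and at $O(\alpha\alpha_s^3)$ at most one further parton can be unresolved.

Thus $\Delta\sigma_{\rm res}$ is an ordinary NLO cross section. It contains the tree and one-loop amplitudes for $\gamma$ plus four partons [15], the tree amplitudes for $\gamma$ plus five partons, and the five-parton tree amplitudes convoluted with $D^\gamma$. Its singularities are the single soft and collinear ones treated in Refs. [1,16]. In particular, it contains the one-loop correction to $gg\to\gamma c\bar c$.

### B. Back-to-back contributions

Let the beams and the photon span the $xz$ plane, and expand the region $\delta\phi<\delta$ in $\delta$.

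Suppose first that a third hard parton is emitted at wide angle. It must lie within $O(\delta P_T)$ of the plane, where its matrix element has no power singularity. Such configurations give $O(\delta)$, multiplied by logarithms if another parton is unresolved. At leading power, all radiation is therefore soft or collinear to a leg of a two-body process.

Let $k_1,k_2$ be the momenta entering the hard process and $k_s$ the total soft momentum. Let $j$ be the transverse momentum of the charm particle relative to its parent, and $j'$ that of the photon. Since $p_y^\gamma=0$, momentum conservation gives

$$q\equiv\frac{p_y^c}{z}=k_{1y}+k_{2y}-k_{sy}+\frac{j_y}{z}+\frac{j'_y}{z'},\qquad |q|\simeq P_T\,\delta\phi .\tag{2.8}$$

The last term is absent for a direct photon. The variable $q$ is a sum over sectors, so the measurement factorizes in the conjugate variable $b$.

Isolation does not spoil this property. As $\delta\to0$, soft radiation has energy far below $E_0$. Radiation collinear to the photon lies inside the cone and carries transverse energy $(1-z')P_T$. This gives the step function in Eq. (2.7).

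The amplitudes factorize for each helicity configuration in the tree-level double unresolved and one-loop single unresolved limits [17]. The one exception at this order is a term in the one-loop spacelike splitting amplitude that depends on the colors of non-collinear partons [18]. It equals the tree splitting amplitude multiplied by an anti-Hermitian color operator that does not act on helicities. It therefore cancels between amplitude and conjugate in every element of the spin density matrix, and not only in the spin average.

For a direct photon we obtain

$$\frac{d\sigma}{dq}=\sum_{ijk}\int d\Gamma\,\mathcal O\int\frac{db}{2\pi}\,e^{ibq}\;H\cdot B_1B_2B_3\,S .\tag{2.9}$$

The $B_r$ are the two beam functions and the fragmentation function, with their soft overlaps subtracted. The soft function is $S$, and the dot contracts helicity indices.

### C. Spin structure

The soft function does not act on helicities. Chirality conservation makes the quark matrices $B_r$ diagonal. For an incoming quark or gluon of helicity $h$ in a proton of helicity $\lambda$, parity fixes the diagonal entries to be $\frac12(B+h\lambda\,\Delta B)$. For an outgoing parton and an unpolarized observed particle, they are independent of $h$. The $\lambda_1\lambda_2$ part of the diagonal contribution is thus

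$$\Delta H\,\Delta B_1\,\Delta B_2\,B_3\,S,\qquad \Delta H=\tfrac12(H_{++}-H_{+-}).$$

Gluon matrices also have off-diagonal entries, which describe linear polarization and begin at $O(a)$. Two facts limit their effect.

*(i) A single gluon helicity flip in $H$ requires a loop.* With all momenta outgoing, a nonzero four-point tree amplitude has exactly two negative helicities. Two tree amplitudes that differ in one gluon helicity cannot both be nonzero.

*(ii) The $\lambda$-odd off-diagonal entry of an incoming gluon vanishes at $O(a)$.* Choose the azimuth of the emitted parton to be zero. The tree splitting amplitudes are then real, and so is the density matrix $\rho(\lambda)$ of the gluon. Reflection in the emission plane and Hermiticity give

$$\rho_{+-}(\lambda)=\rho_{-+}(-\lambda)=\rho_{+-}(-\lambda)^* .$$

The part odd in $\lambda$ is therefore both real and imaginary, and it vanishes.

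The $\lambda$-even entry cannot contribute to a term proportional to $\lambda_1\lambda_2$. By (i) and (ii), linear polarization first affects the polarized Compton channel at relative order $a^3$. Only the outgoing gluon in $q\bar q\to\gamma g$ contributes at order $a^2$, and this is $\Delta\sigma_{\rm lin}$. In four-parton processes, either one or two flips cost at least $a^2$, so Eq. (2.7) has no such term.

No conversion between $\gamma_5$ schemes is needed in joining these factors. The infrared subtraction of $H$ and the ultraviolet renormalization of $\Delta B_r$ at $b\ne0$ are both independent of helicity. The renormalized factors are finite and can be contracted in four dimensions. A scheme enters only when $\Delta B_r$ is split into a kernel and a collinear density. There we use the helicity-conserving $\overline{\rm MS}$ kernels of Ref. [12].

### D. Soft radiation

For three colored legs, color conservation makes $c_{rs}=-\mathbf T_r\cdot\mathbf T_s$ a number, with $\sum_{s\neq r}c_{rs}=C_r$. It also removes the $f^{abc}$ three-leg term from the one-loop soft current. Through two loops, $\ln S$ is then a sum over dipoles [17].

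We regulate rapidity divergences with the exponential regulator [19], whose scale is $\nu$. The standard soft function for two opposite lines has the form

$$\ln S_r=2C_r\big[w(b,\mu)-\mathcal D(b,\mu)\ln(\nu^2/\mu^2)\big].$$

Our $b$ is orthogonal to every direction $n_r=p_r/E_r$. Each dipole can therefore be boosted to the standard one, the only change being $\nu^2\to\nu^2n_r\!\cdot\!n_s/2$ [5]:

$$\ln S=2\sum_{r<s}c_{rs}\Big[w-\mathcal D\ln\frac{\nu^2\,n_r\!\cdot\!n_s}{2\mu^2}\Big].\tag{2.10}$$

The regulator-independent TMD functions are $F_r(\mu,\zeta=4E_r^2)=B_rS_r^{1/2}$, with $\Delta B_r$ understood for the incoming legs. They obey $\partial\ln F_r/\partial\ln\zeta=-C_r\mathcal D$. Use this equation to move each $\zeta$ to $\mu^2$, and note that $|s_{rs}|=2E_rE_s\,n_r\!\cdot\!n_s$. Both $w$ and $\nu$ drop out:

$$Y\equiv\Delta B_1\,\Delta B_2\,B_3\,S=e^{-\mathcal DX}\prod_rF_r(\mu,\zeta=\mu^2).\tag{2.11}$$

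For four legs, the same steps hold at one loop with $c_{rs}$ a matrix.

### E. Expansion to second order

Set $\mu_b=2e^{-\gamma_E}/|b|$ and $L=\ln(\mu^2/\mu_b^2)$. The matching kernels are defined by

$$F_r(\mu_b,\mu_b^2)=\big[1+a(\mu_b)M_r^{(1)}+a^2(\mu_b)M_r^{(2)}\big]\otimes f_r(\mu_b),\tag{2.12}$$

where $f_r$ is $\Delta f$ or $D$. For fragmentation, $b$ is conjugate to $j/z$. These kernels are known through two loops for helicity densities [12] and for unpolarized densities and fragmentation functions [13].

The standard evolution equations are

$$\frac{\partial\ln F_r}{\partial\ln\mu^2}=\frac{C_r\gamma_K}{2}\ln\frac{\mu^2}{\zeta}-\gamma^r,\qquad\frac{d\mathcal D}{d\ln\mu^2}=\frac{\gamma_K}2,\qquad\mathcal D(\mu_b)=a^2d,$$

with $\gamma_K=4a(1+Ka)$ and $\bar\gamma=\sum_r\gamma^r=a\bar\gamma_0+a^2\bar\gamma_1$. Since $dX/d\ln\mu^2=-C$, they imply

$$\frac{d\ln Y}{d\ln\mu^2}=-\tfrac12\gamma_KX-\bar\gamma .\tag{2.13}$$

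This is opposite to the known anomalous dimension of the hard function [20]. The product $\Delta H\,Y$ is therefore independent of $\mu$ through NNLO, as it must be.

Integrating Eq. (2.13) from $\mu_b$ to $\mu$ gives $Y=e^{E}\prod_rF_r(\mu_b,\mu_b^2)$, where

$$E=-a^2d\,(X+CL)-\int_0^Ld\ell\,\big[\tfrac12\gamma_K(X+C\ell)+\bar\gamma\big].$$

In the integrand the coupling is $a+\beta_0a^2\ell$. With $\mathcal B=2X+\bar\gamma_0$, the expansion $E=aE_1+a^2E_2$ has coefficients

$$\begin{aligned}E_1&=-CL^2-\mathcal BL,\\E_2&=-\tfrac23C\beta_0L^3-\big(CK+\tfrac12\beta_0\mathcal B\big)L^2-(2KX+\bar\gamma_1+Cd)L-dX .\end{aligned}\tag{2.14}$$

Expressing $a(\mu_b)$ and $\Phi(\mu_b)$ at the scale $\mu$ gives $\prod_rF_r(\mu_b,\mu_b^2)=(1+aV_1+a^2V_2)\Phi$, with

$$\begin{aligned}V_1&=M_1-LP_0,\\V_2&=M_2+L(\beta_0M_1-M_1P_0-P_1)+\tfrac12L^2P_0(P_0-\beta_0).\end{aligned}\tag{2.15}$$

Then $U_1=E_1+V_1$ and $U_2=\frac12E_1^2+E_2+E_1V_1+V_2$. These are Eqs. (2.3) and (2.4).

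It remains to integrate Eq. (2.9) over $|q|<P_T\delta$. For $|\eta|<\frac12$,

$$\langle e^{\eta L}\rangle\equiv\frac2\pi\int_0^\infty\frac{db}b\,\sin(bP_T\delta)\,e^{\eta L}=e^{\eta\Lambda}\,e^{2\gamma_E\eta}\,\Gamma(1+2\eta)\,\frac{\sin\pi\eta}{\pi\eta}.\tag{2.16}$$

The logarithm of the right side is $\eta\Lambda+\zeta_2\eta^2-\frac83\zeta_3\eta^3+\frac72\zeta_4\eta^4+\dots$. Expanding in $\eta$ gives Eq. (2.6) and completes the derivation of Eq. (2.2).

### F. Photon fragmentation

The four-parton hard process is $O(\alpha_s^2)$ and the photon leg is $O(\alpha)$, so one further power of $a$ is needed. The factor $e^E$ and the three other legs supply $U_1$.

On the photon leg, both the evolution and the matching have inhomogeneous terms:

$$\begin{aligned}\frac{dD^\gamma}{d\ln\mu^2}&=a_e(\pi_0+a\pi_1)+aP^{(0)}\otimes D^\gamma,\\F^\gamma(\mu_b,\mu_b^2)&=(1+aM^{(1)})\otimes D^\gamma(\mu_b)+a_e(m_0+am_1).\end{aligned}\tag{2.17}$$

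Here $P^{(0)}$ and $M^{(1)}$ are the timelike one-leg kernels. Solving the first equation for $D^\gamma(\mu_b)$ and inserting the result in the second gives $F^\gamma=G^{(0)}+aG^{(1)}$, with

$$\begin{aligned}G^{(0)}&=D^\gamma+a_e(m_0-L\pi_0),\\G^{(1)}&=(M^{(1)}-LP^{(0)})\otimes D^\gamma+a_e\big[m_1-L(\pi_1+M^{(1)}\otimes\pi_0)+\tfrac12L^2P^{(0)}\otimes\pi_0\big].\end{aligned}\tag{2.18}$$

The kernels $\pi_n$ and $m_n$ are obtained from QCD kernels in Appendix 3. This establishes Eq. (2.7), and with it Eq. (2.1).

The spin-averaged cross section follows from the same equations with unpolarized hard functions, densities and kernels. It has one additional linear-polarization term, given in Appendix 4.

## III. EFFECTIVE POLARIZED PARTON DENSITIES

By Eqs. (2.11) and (2.12), the protons enter the diagonal back-to-back terms only through

$$\Delta\tilde f_i(x,\mu_b)=\sum_j\big[1+a\,\Delta M^{(1)}+a^2\Delta M^{(2)}\big]_{ij}\otimes\Delta f_j ,\tag{3.1}$$

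with all quantities evaluated at $\mu_b$. We define $\tilde f_i$ and $\tilde D_k$ in the same way. To first order,

$$\begin{aligned}\Delta\tilde c&=(1-aC_F\zeta_2)\,\Delta c+2a\,(1-x)\otimes(C_F\Delta c+\Delta g),\\\Delta\tilde g&=(1-aC_A\zeta_2)\,\Delta g-4a\,(1-x)\otimes(2C_A\Delta g+C_F\Delta\Sigma),\end{aligned}\tag{3.2}$$

where $\Delta\Sigma$ is the quark singlet density.

The matrix in Eq. (3.1) is the identity at lowest order, so it can be inverted order by order. Given the gluon and light-quark densities, $\Delta\tilde c$ determines $\Delta c$. No assumption about intrinsic charm is involved.

## IV. RESULTS FOR THE SPIN ASYMMETRY

We now regard $\delta$ as a physical cut, with $m_c\ll2p_T^\gamma\delta\ll p_T^\gamma$. We consider the direct term. It is the whole leading-power result for smooth-cone isolation [21], which removes the region collinear to the photon. The measured transverse momenta and rapidities fix $x_1,x_2,v,z$.

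Let $\Delta W(L)$ be the integrand of Eq. (2.2), summed over channels, before the bracket is taken. Let $W(L)$ be its spin-averaged counterpart, and put $\mathcal A=\Delta W/W$. Then

$$A_{LL}=\frac{\langle\mathcal AW\rangle}{\langle W\rangle}.$$

All channels with a Born term have the same $C$. The factor $\exp(-aCL^2-\frac23a^2C\beta_0L^3)$ therefore cancels in $\mathcal A$. By Eqs. (2.14) and (2.15), what remains at order $a^n$ is a polynomial in $L$ of degree at most $n$.

With primes denoting derivatives in $L$, it follows that $\mathcal A'=O(a)$, $\mathcal A''=O(a^2)$ and $\mathcal A'''=O(a^3)$. From Eq. (2.3),

$$\frac{W'}W=-a(2CL+\bar R)+O(a^2),\qquad\frac{W''}W=-2aC+O(a^2),\qquad \frac{W'''}W=O(a^2).$$

Here $\bar R=\sum H^{(0)}R\Phi/\sum H^{(0)}\Phi$ is evaluated with unpolarized quantities.

For a polynomial $F$ of degree at most four, Eq. (2.6) reads

$$\langle F\rangle=\Big[F+\frac{\pi^2}6F''-\frac83\zeta_3F'''+\frac{19\pi^4}{360}F''''\Big]_{L=\Lambda}.$$

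Applying the product rule to $\mathcal AW$ and keeping terms through $a^2$, we find

$$A_{LL}(\delta\phi<\delta)=\mathcal A+\frac{\pi^2}6\mathcal A''-a\,\mathcal A'\Big[\frac{\pi^2}3\big(2C\Lambda+\bar R\big)-16\zeta_3C\Big]+O(a^3),\tag{4.1}$$

up to terms that vanish with $\delta$. The right side is evaluated at $L=\Lambda$, that is, at $\mu_b=2p_T^\gamma\delta$.

Each cross section contains $a^2\Lambda^4$, but the asymmetry contains at most $a^2\Lambda^2$. The terms that follow $\mathcal A$ in Eq. (4.1) begin at NNLO and are at most linear in $\Lambda$.

The content of $\mathcal A$ is clearest for a single channel. For charm from proton 1 and a gluon from proton 2, both $e^E$ and the fragmentation function cancel:

$$\mathcal A_{cg}=\frac{\Delta H(v)\;\Delta\tilde c(x_1,\mu_b)\,\Delta\tilde g(x_2,\mu_b)}{\tilde c(x_1,\mu_b)\big[H(v)\,\tilde g(x_2,\mu_b)+\frac12a^2H^L(v)f^L(x_2)\big]} .\tag{4.2}$$

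The functions $H^L$ and $f^L$ are defined in Appendix 4. The full $\mathcal A$ is the average of such ratios, weighted by the spin-averaged rates. It includes the other beam assignment and the channels in which the observed charm comes from the fragmentation of another parton.

The subprocesses $gg\to\gamma c\bar c$ and $qc\to\gamma qc$, with their NNLO corrections, do not appear as separate terms. Their leading-power effect is contained in the effective densities of Eq. (3.1). In this region, the interpretation of the data no longer requires $cg$ scattering to dominate over $gg$ scattering, which was the condition found in Ref. [1]. The signal is still proportional to $\Delta\tilde g$, so a small gluon polarization remains a statistical obstacle.

## V. SUMMARY AND DISCUSSION

Equations (2.1)–(2.7) give the polarized photon plus charm cross section through $O(\alpha\alpha_s^3)$, differential in both transverse momenta and both rapidities. Relative to Ref. [1], the direct and fragmentation components are each advanced by one order, and the $gg$ channel receives its first correction. Equation (4.1) gives the NNLO asymmetry of back-to-back pairs with no remaining phase-space integration over radiation.

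The derivation is a fixed-order expansion by regions, resting on the amplitude factorization of Refs. [17,18]. We do not claim TMD factorization to all orders, which is expected to fail in this reaction [22]. Powers of $m_c/p_T$ are neglected.

Like the three-body term of Ref. [1], $\Delta\sigma_{\rm res}$ must be integrated numerically. We have not done so, and we make no statement about the size of the corrections. At RHIC energies the window needed for Eq. (4.1) is narrow. Equation (2.1), in which $\delta$ is only an auxiliary parameter, has no such restriction.

## APPENDIX: ANALYTIC EXPRESSIONS

### 1. Two-body hard functions

Define $N=C_A$, $\kappa=2C_F-N$, $v_1=1-v$ and $\sigma_0=\pi\alpha\alpha_se_q^2/(Ns)$. Let $L_x=\ln[(-x-i0)/\mu^2]$. Let $\rho$ be the Mandelstam invariant formed from the two quark legs, and $n,m$ the other two invariants.

The known one-loop amplitudes [11,23] give, for each helicity configuration with a Born term, the weight $\omega(n,m)=|n/m|\,(1+a\,{\rm Re}\,h)$, where

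$$\begin{aligned}h={}&\kappa\Big\{-L_\rho^2+3L_\rho-7+\frac{7\pi^2}6+(L_n-L_\rho)^2+\frac{\rho^2}{n^2}\big[(L_m-L_\rho)^2+\pi^2\big]+\Big(1-\frac{2\rho}n\Big)(L_m-L_\rho)\Big\}\\&+N\Big\{-2L_nL_m+3L_m-7+\frac{4\pi^2}3\Big\}.\end{aligned}\tag{A1}$$

For Compton scattering with $p_1$ the quark, $\rho=u$. For annihilation, $\rho=s$. Through one loop,

$$\begin{aligned}qg:&\quad H,\ \Delta H=\sigma_0\big[\omega(s,t)\pm\omega(t,s)\big],&X&=\kappa\ln\frac{|u|}{\mu^2}+N\ln\frac{s|t|}{\mu^4},\\q\bar q:&\quad H=-\Delta H=2C_F\sigma_0\big[\omega(t,u)+\omega(u,t)\big],&X&=\kappa\ln\frac{s}{\mu^2}+N\ln\frac{tu}{\mu^4}.\end{aligned}\tag{A2}$$

The relation $\Delta H=-H$ for annihilation holds at every order, by helicity conservation.

The coefficient $\Delta H^{(2)}$ is the helicity difference of $2\,{\rm Re}\,\mathcal M^{(0)*}\mathcal M^{(2)}+|\mathcal M^{(1)}|^2$, with the same flux and phase-space factor. The $\mathcal M^{(n)}$ are the amplitudes of Ref. [11], minimally subtracted as in Ref. [20]. The one-loop four-parton amplitudes for Eq. (2.7) are in Ref. [23].

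As a check, take the Compton channel at $\mu^2=s$, and let $\Delta T=v(2-v)/v_1$. Equation (A1) gives

$$\begin{aligned}\frac{\Delta H^{(1)}}{\sigma_0}={}&\Delta T\Big[-14C_F+(\kappa+8N)\frac{\pi^2}6\Big]+\frac{3N+\kappa(1+2v)}{v_1}\ln v_1\\&-\kappa\,\frac{1-2v}{v_1}\big[\ln^2v_1-2\ln v\ln v_1+\pi^2\big].\end{aligned}\tag{A3}$$

To compare with Ref. [1], add the finite soft integral of the two-cutoff method [24], omitting logarithms of the cutoff:

$$\Delta T\Big[\kappa\big(\ln^2v+2{\rm Li}_2(v_1)\big)+N\big(\ln^2v_1+2{\rm Li}_2(v)\big)-\frac{\pi^2}2(\kappa+2N)\Big].\tag{A4}$$

The sum reproduces every scale- and cutoff-independent term of Eq. (A6) in the preprint of Ref. [1], with one exception. The coefficient of $\ln v\ln v_1$ is $2\kappa(1-2v)/v_1$ here and $2\kappa\Delta T$ there. The box function $\ln^2(t/u)+\pi^2$ ties this coefficient to that of $\ln^2v_1$, on which we agree. We therefore take the difference to be a misprint.

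### 2. Matching kernels and anomalous dimensions

With $T_F=\frac12$, the one-loop helicity kernels are [25]

$$\begin{aligned}\Delta M^{(1)}_{qq}&=C_F\big[2(1-x)-\zeta_2\delta(1-x)\big],&\Delta M^{(1)}_{qg}&=4T_F(1-x),\\\Delta M^{(1)}_{gg}&=-C_A\big[8(1-x)+\zeta_2\delta(1-x)\big],&\Delta M^{(1)}_{gq}&=-4C_F(1-x).\end{aligned}\tag{A5}$$

For a timelike splitting $k\to m$ with momentum fraction $y$,

$$M^{(1)}_{mk}=2P^{(0)}_{mk}(y)\ln y+r_{mk}(y)-\zeta_2C_k\,\delta_{mk}\,\delta(1-y),\tag{A6}$$

where $r_{qq}=2C_F(1-y)$, $r_{gq}=2C_Fy$, $r_{qg}=4T_Fy(1-y)$ and $r_{gg}=0$. The unpolarized spacelike kernels are given by Eq. (A6) without the logarithm. In our normalization, $P^{(0)}$ is twice the Altarelli–Parisi function. The two-loop splitting functions are in Ref. [26].

The constants are [13,20]

$$\begin{gathered}\beta_0=\tfrac{11}3C_A-\tfrac23n_f,\qquad K=\big(\tfrac{67}9-\tfrac{\pi^2}3\big)C_A-\tfrac{10}9n_f,\qquad d=\big(\tfrac{404}{27}-14\zeta_3\big)C_A-\tfrac{56}{27}n_f,\\ \gamma_0^q=-3C_F,\qquad\gamma_0^g=-\beta_0,\\ \gamma_1^q=C_F^2\big(-\tfrac32+2\pi^2-24\zeta_3\big)+C_FC_A\big(-\tfrac{961}{54}-\tfrac{11\pi^2}6+26\zeta_3\big)+C_Fn_f\big(\tfrac{65}{27}+\tfrac{\pi^2}3\big),\\ \gamma_1^g=C_A^2\big(-\tfrac{692}{27}+\tfrac{11\pi^2}{18}+2\zeta_3\big)+C_An_f\big(\tfrac{128}{27}-\tfrac{\pi^2}9\big)+2C_Fn_f ,\end{gathered}\tag{A7}$$

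and $\bar\gamma_n=\sum_r\gamma_n^r$.

### 3. Photon fragmentation kernels

At lowest order the gluon entries vanish. For a quark or antiquark,

$$\pi_0=2e_q^2\,\frac{1+(1-y)^2}{y},\qquad m_0=2\pi_0\ln y+2e_q^2\,y .\tag{A8}$$

The kernel $m_1$ follows from the two-loop timelike kernels $M^{(2)}$ of Ref. [13]:

- For a quark, it is $C_Fe_q^2$ times the coefficient of $C_F^2$ in $M^{(2)}_{gq}$.
- For a gluon, it is $T_F\sum_qe_q^2$ times the coefficient of $C_FT_Fn_f$ in $M^{(2)}_{gg}$, at $y<1$.

These color structures select the graphs in which the observed gluon couples to a quark line as a photon would. In the quark case, the factor $1/2!$ for two identical gluons cancels the two choices of observed gluon, so the weight is that of distinct particles. The collinear counterterms $P_{gq}\otimes P_{qq}$ and $P_{gq}\otimes P_{qg}$, and the soft factor of the parent, carry the same color structures and map in the same way. Applied to the timelike splitting functions, the same rule gives the known kernel $\pi_1$.

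### 4. Linear polarization

Let $H_\perp$ and $H_\parallel$ be the hard cross sections for a gluon polarized normal to, or within, the scattering plane. Define $aH^L=H_\perp-H_\parallel$, and $\Delta H^L$ likewise. By Sec. II C, these differences start with the interference of the tree amplitudes and the finite one-loop amplitudes [11] that vanish at tree level.

Consider an outgoing gluon polarized at an angle $\chi$ to the relative transverse momentum $\mathbf j$. Its Altarelli–Parisi functions contain $-2T_Fy(1-y)\cos2\chi$ for a quark and $+2C_Ay(1-y)\cos2\chi$ for a gluon. If $\psi$ is the angle between the polarization and $\mathbf b$, then

$$\int\frac{d^2j}{\pi j^2}\,e^{i\mathbf b\cdot\mathbf j}\cos2\chi=-\cos2\psi .$$

Since $\mathbf b$ is normal to the plane,

$$\begin{aligned}\Delta\sigma_{\rm lin}&=a^2\sum_{ij=q\bar q,\,\bar qq}\int d\Gamma\,\mathcal O\;\Delta H^L_{ij}\,\Delta f_i\,\Delta f_j\,D^L,\\D^L&=4y(1-y)\otimes\Big[T_F\sum_q(D_q+D_{\bar q})-C_AD_g\Big].\end{aligned}\tag{A9}$$

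The spin-averaged cross section contains the unpolarized analog of Eq. (A9). It also contains $\frac12a^2H^Lf_q\,f^LD_q$ in each Compton channel. The spacelike splitting functions contain $2C_j\frac{1-x}{x}\cos2\chi$ for a parent $j$, so the same integral gives

$$f^L=-4\,\frac{1-x}{x}\otimes(C_A\,g+C_F\,\Sigma).\tag{A10}$$

## REFERENCES

[1] E. L. Berger and L. E. Gordon, hep-ph/9806265.

[2] L. E. Gordon and W. Vogelsang, Phys. Rev. D **48**, 3136 (1993).

[3] X. Chen, T. Gehrmann, E. W. N. Glover, M. Höfer, A. Huss, and R. Schürmann, arXiv:2205.01516.

[4] S. Catani and M. Grazzini, Phys. Rev. Lett. **98**, 222002 (2007).

[5] A. Gao, H. T. Li, I. Moult, and H. X. Zhu, arXiv:1901.04497.

[6] Y.-T. Chien *et al.*, arXiv:2005.12279.

[7] R.-J. Fu, R. Rahn, D. Y. Shao, W. J. Waalewijn, and B. Wu, arXiv:2412.05358.

[8] L. Dong, S. Fang, J. Gao, H. T. Li, D. Y. Shao, and Y. J. Zhu, arXiv:2602.22972.

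[9] L. Dong, S. Fang, J. Gao, H. T. Li, D. Y. Shao, B. Zhou, and Y. J. Zhu, arXiv:2609.13743.

[10] *Associated production of a vector boson and an identified hadron at NNLO in QCD*, arXiv:2612.26497.

[11] E. W. N. Glover and M. E. Tejeda-Yeomans, hep-ph/0304169; P. Bargieła, A. Chakraborty, and G. Gambuti, arXiv:2212.14069.

[12] Y. J. Zhu, arXiv:2509.01655.

[13] M.-X. Luo *et al.*, arXiv:1908.03831; M.-X. Luo, T.-Z. Yang, H. X. Zhu, and Y. J. Zhu, arXiv:1909.13820. See also M. G. Echevarria, I. Scimemi, and A. Vladimirov, arXiv:1604.07869.

[14] K. Melnikov and A. Mitov, Phys. Rev. D **70**, 034027 (2004); A. Mitov, Phys. Rev. D **71**, 054021 (2005).

[15] Z. Bern, L. Dixon, and D. A. Kosower, Nucl. Phys. **B437**, 259 (1995); A. Signer, Phys. Lett. B **357**, 204 (1995).

[16] D. de Florian, S. Frixione, A. Signer, and W. Vogelsang, Nucl. Phys. **B539**, 455 (1999).

[17] S. Catani and M. Grazzini, Nucl. Phys. **B570**, 287 (2000); **B591**, 435 (2000); Z. Bern, V. Del Duca, W. B. Kilgore, and C. R. Schmidt, Phys. Rev. D **60**, 116001 (1999).

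[18] S. Catani, D. de Florian, and G. Rodrigo, JHEP **07** (2012) 026.

[19] Y. Li, D. Neill, and H. X. Zhu, arXiv:1604.00392.

[20] T. Becher and M. Neubert, JHEP **06** (2009) 081.

[21] S. Frixione, Phys. Lett. B **429**, 369 (1998).

[22] T. C. Rogers, arXiv:1304.4251.

[23] Z. Kunszt, A. Signer, and Z. Trócsányi, Nucl. Phys. **B411**, 397 (1994).

[24] B. W. Harris and J. F. Owens, Phys. Rev. D **65**, 094032 (2002).

[25] D. Gutiérrez-Reyes, I. Scimemi, and A. Vladimirov, Phys. Lett. B **769**, 84 (2017).

[26] G. Curci, W. Furmanski, and R. Petronzio, Nucl. Phys. **B175**, 27 (1980); W. Furmanski and R. Petronzio, Phys. Lett. **97B**, 437 (1980); R. Mertig and W. L. van Neerven, Z. Phys. C **70**, 637 (1996); W. Vogelsang, Phys. Rev. D **54**, 2023 (1996).
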